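# A chiral ferromagnetic shield with open ports and a field null for quantum gas microscopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum gas microscopes for magnetic atoms need a quiet magnetic environment and open optical access. Compact ferromagnetic shields for cold atoms currently attenuate stray fields by factors of $10^3$ to about $10^6$. Here we show, within linear magnetostatics, that a passive shield with open ports can cancel the field at the atoms exactly. We first prove a sharp, finite ceiling for every open shield with a mirror plane. We then present a two-shell design without mirror planes, which has a 200 mm cavity and eighteen clear one-inch ports. For every relative permeability of at least $2\times10^5$, one geometric parameter can be set so that all uniform applied fields and all applied first-order gradients leave zero field at the centre. The shielding factor for uniform fields then exceeds $3\times10^6$ across a $100\times100$-site lattice. Finally, we prove that passive flux guides can null any existing shield, whatever its openings. All results are analytical.

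## Introduction

### Background

Dipolar interactions between erbium or dysprosium atoms in an optical lattice are of order $h\times100$ Hz, whereas one milligauss shifts the Zeeman splitting by more than a kilohertz. Sohmen, Mark, Greiner and Ferlaino therefore equipped their quantum gas microscope with a four-shell ferromagnetic shield, reporting a shielding factor $S>10^3$ in all directions [1].

The best comparable shield that we know of is that of Farolfi *et al.* [2], later used to reach fields of 18 µG [3]. It has ten 30 mm ports and a simulated $S=3\times10^5$. For an applied field of 1 G, the measured residuals are below 3 µG axially and 30 µG radially. Room-sized shields reach $10^6$ at millihertz frequencies [4]. All these designs attenuate the leakage through their openings, by adding shells, narrowing holes or lengthening collars.

Cancellation has been explored in three neighbouring settings.

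*Electrical compensation.* Cancelling a stray coupling through a second path of opposite sign is the principle of Hazeltine's neutralised amplifier. Open magnetic shields have been built from superconducting coils [5].

*Field shaping.* Double shells can compensate their residual gradient [6], and magnetic hoses route static flux [7]. Closed boundaries of infinite and zero permeability can impose a chosen field shape [8]. In the thermal analogue, a spiral laminate reverses an in-plane flux [9].

*High-contrast media.* Interlocking conductors can reverse the orientation of a static field pattern [10], and thin fibres can couple distant points [11]. Closest to our work, Alberti, Bal and Di Cristo used highly conducting handles to create field zeros for prescribed boundary data [12]. In their construction, different applied fields vanish at different points, and the required contrast is not quantified.

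The idea of routing a potential through handles belongs to these works. We add a null at one prescribed point for all field directions, with clear lines of sight, explicit dimensions and an explicit finite permeability. We also show why conventional geometries cannot achieve it.

### Model

A *shield* is a bounded relative permeability $\mu(\vec x)\ge1$ that equals 1 near the atoms, which sit at the origin, and outside a bounded region. We write the field as $\nabla\phi$. For a uniform applied field $\vec h$,

$$\nabla\cdot(\mu\nabla\phi)=0,\qquad \phi-\vec h\cdot\vec x\to0\quad(r\to\infty).$$

The transmission matrix $K$ is defined by $\nabla\phi(0)=K\vec h$, so the shielding factor of Ref. [1] is $S=|\vec h|/|K\vec h|$. We use the energy

$$E(f)=\int\mu|\nabla f|^2\,dV$$

and the Hilbert space obtained by completing the smooth, compactly supported functions in this energy.

The field depends continuously on the geometry. Subtracting the equations for two shields $\mu,\mu'$ gives

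$$\|\nabla(\phi'-\phi)\|_{L^2}\le\|(\mu'-\mu)\nabla\phi\|_{L^2}.\tag{1}$$

For uniformly bounded permeabilities, the right side tends to zero with the volume on which they differ. Since $\phi'-\phi$ is harmonic near the origin, so do its derivatives there.

## I. Mirror-symmetric shields

Apart from small service holes, cylindrical shields such as those of Refs [1,2] have a mirror plane through the atoms. Let this plane be $z=0$, and take $\vec h=\vec e_z$.

**Theorem 1.** *Let $\mu$ be even in $z$.*

*(a) Suppose that all material lies in $|z|\le L$ and leaves a clear bore of radius $R$ along the $z$-axis. Then $K_{zz}>0$ and*

$$S\le\sinh(1+jL/R),\tag{2}$$

*where $j\approx2.405$ is the first zero of the Bessel function $J_0$.*

*(b) Suppose that all material lies in a compact, connected, mirror-symmetric Lipschitz region $M$, whose complement is connected and contains the origin. Then the supremum of $S$ over all such shields is finite. It is approached by filling $M$ completely and letting $\mu\to\infty$.*

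*Proof.* The potential is odd in $z$, so the maximum principle gives $\phi\ge0$ for $z\ge0$.

(a) Applying it again above the shield gives $\phi\ge z-L$ for $z\ge L$. In the cylinder $\varrho<R$, $0<z<L+R/j$, consider the harmonic function

$$v=\frac Rj\,J_0(j\varrho/R)\,\frac{\sinh(jz/R)}{\sinh(1+jL/R)}.$$

We have $v\le\phi$ on the boundary, hence inside. Both vanish at the origin, so $K_{zz}\ge\partial_zv(0)$, which is Eq. (2).

(b) Let $\phi_M$ be harmonic outside $M$, zero on $M$, and asymptotic to $z$. The maximum principle gives $\phi\ge\phi_M$ for $z\ge0$. The upper half of the complement of $M$ is connected, because any path can be folded upwards and lifted slightly. Thus $\phi_M>0$ there, and Hopf's lemma yields $K_{zz}\ge\partial_z\phi_M(0)>0$.

As $\mu\to\infty$ on $M$, the potential converges to the solution that is constant on $M$. By oddness this constant is zero, so the limit is $\phi_M$. ∎

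No mirror-symmetric arrangement of shells and collars can therefore beat an ideal solid block with the same openings. For example, with a clear three-inch bore normal to the mirror plane, $S=10^6$ requires $L>210$ mm for any material.

A shield whose symmetry group acts irreducibly on space has no preferred axis. The only such finite groups without a mirror plane are the rotation groups of the regular polyhedra. This leads us to a chiral design.

## II. Chiral shield

### A. Design

The shield is invariant under the group $O$ of the 24 rotations of a cube. Lengths are in millimetres, and $\theta$ is the angle from the axis in question. All metal has permeability $\mu_r$.

**Table I.** *Design values.*

| Quantity | Inner shell | Outer shell |
|---|---|---|
| Radii | $a=100$ to $106$ | $164$ to $b=170$ |
| Thickness $t$ | 6 | 6 |
| Ports about the 18 directions $\langle100\rangle$, $\langle110\rangle$ | $\theta<7.3^\circ$ | $\theta<4.5^\circ$ |
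| Slits about the 6 directions $\langle100\rangle$ | $33^\circ<\theta<35^\circ$ | $33^\circ<\theta<35^\circ$ |

*Plates.* The slits divide each shell into six annular plates and a connected frame.

*Ribs.* Four ribs join each outer plate to the *opposite* inner plate. Each rib is the set of points within 3 mm of a curve. The 24 curves are the images under $O$ of one curve $\gamma$ in the plane $y=20$. Writing $(x,z)=s(\sin\beta,\cos\beta)$ and $r^2=s^2+20^2$, this curve consists of

1. an outer post at $\beta=23^\circ$, from $r=167$ to $145$;
2. an arc at $r=145$, from $\beta=23^\circ$ to $90^\circ$;
3. a step at $\beta=90^\circ$, from $r=145$ to $125$;
4. an arc at $r=125$, from $\beta=90^\circ$ to $157^\circ$;
5. an inner post at $\beta=157^\circ$, from $r=125$ to $103$.

Its length is below 377 mm. We call two opposite plates with their four ribs a *guide*, labelled by the direction of its outer plate. The ribs weave over and under each other without touching, and they leave nine bores of 25.4 mm diameter through the centre (Supplement A). These include all ten port directions of an octagonal glass cell.

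*Tuning.* For $0\le\tau\le1$, let the slits be $33^\circ<\theta<33^\circ+2^\circ\tau$ and the rib radius be $3\tau$. Then $\tau=1$ is the structure above, and $\tau=0$ is an ordinary two-shell shield with eighteen ports.

**Theorem 2.** *For every $\mu_r\ge2\times10^5$ there is a $\tau_*\in(0,1)$ at which $K=0$. At this setting, applied first-order gradients also produce no field at the centre, and every uniform applied field obeys*

$$|\nabla\phi(\vec x)|\le8.1\,(|\vec x|/a)^2\,|\vec h|\qquad(|\vec x|\le1\ \mathrm{mm}).\tag{3}$$

The threshold covers both permeabilities quoted in Refs [1,2]: $2\times10^5$ for Supra-50 and $4.7\times10^5$ for Mu-metal. A lattice of $100\times100$ sites at 266 nm spacing fits within 20 µm of the centre, where Eq. (3) gives $S>3\times10^6$.

### B. Field reversal and null

By symmetry, $K$ is a scalar for every $\tau$. The main task is to show that it is negative at $\tau=1$. We express it as a difference of two energies and bound these from opposite sides, in the spirit of Prager and Synge [13].

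Define the functionals

$$P_a(f)=\int n_zf(a\vec n)\,d\Omega,\qquad P_b(f)=\int n_zf(b\vec n)\,d\Omega,$$

with dual norm $\|P\|^2=\sup_fP(f)^2/E(f)$. Take $\vec h=\vec e_z$. Let $\phi_0=(r-b^3/r^2)n_z$ for $r>b$, and $\phi_0=0$ otherwise. Integration by parts shows that $w=\phi-\phi_0$ satisfies

$$\int\mu\nabla w\cdot\nabla f\,dV=3b^2P_b(f)\quad\text{for all }f.\tag{4}$$

In the cavity $w=\phi$ is harmonic, so $K=3P_a(w)/(4\pi a)$. Polarisation gives the exact identity

$$K=\frac{9b^2}{16\pi a}\left(\|P_b+P_a\|^2-\|P_b-P_a\|^2\right).\tag{5}$$

In $P_b+P_a$, the two plates of a guide contribute with opposite signs and nearly cancel. In $P_b-P_a$, they add. For $\tau=1$, Supplements B and C prove, in units of mm$^{-1}$,

$$\|P_b-P_a\|^2\ge5.6\times10^{-4},\tag{6}$$

$$\|P_b+P_a\|^2\le3.5\times10^{-4}+36/\mu_r.\tag{7}$$

*Proof of Theorem 2.* For $\mu_r\ge2\times10^5$, Eqs (5)–(7) give $K(1)<-1.5\times10^{-3}$. At $\tau=0$ the shield has mirror planes, so $K(0)>0$ by Theorem 1(a). By Eq. (1), $K(\tau)$ is continuous and therefore has a zero $\tau_*$.

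Under $O$, the five quadratic harmonics transform as $E\oplus T_2$, whereas vectors transform as $T_1$. By Schur's lemma, an applied gradient creates no field at the centre, and a uniform applied field creates no gradient there. At $\tau_*$ the residual of a uniform field is thus quadratic in position. Supplement D derives the constant in Eq. (3). ∎

## III. Nulling an existing shield

A real microscope may need larger openings and have no exact symmetry. Neither prevents a null.

Consider any shield. Let $U$ be a connected open region of air in which parts may be added. We require that $U$ lies at a positive distance from the atoms and is connected to them through air. We also require that it contains the distant parts of open cones about four directions $\vec v_1,\dots,\vec v_4$ whose positive combinations span $\mathbb R^3$. Beams and apparatus can be excluded from $U$.

**Theorem 3.** *For every $N\ge1$, one can add finitely many beads and wires of finite permeability inside $U$ so that, for all uniform applied fields, every derivative of $\phi$ of order $1,\dots,N$ vanishes at the origin.*

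*Proof.* We use fibres as remote couplings, as in Ref. [11].

*Choice of terminals.* Let $\mathcal T f$ be the terms of degree $1,\dots,N$ in the Taylor series at the origin of a harmonic function $f$. They lie in a finite-dimensional space $\mathcal H$ of harmonic polynomials. Let $G$ be the Green function of the given shield, and put $u(\vec x)=\mathcal TG(\cdot,\vec x)$.

The $u(\vec x)$ with $\vec x\in U$ span $\mathcal H$. Otherwise, by reciprocity, a nonzero multipole at the origin would have zero potential in $U$. By analyticity its potential would vanish throughout the connected air region, contradicting its singularity.

Pair a basis of such $u(\vec x)$ with the four directions. The resulting tensors $u(\vec x_k)\otimes\vec v_k$ positively span the linear maps $\mathbb R^3\to\mathcal H$. This property survives small perturbations, so we may take all $\vec x_k$ distinct and all $\vec v_k$ distinct.

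Let $T_0$ be the map $\vec h\mapsto\mathcal T\phi$ of the given shield. Then

$$F(g)=T_0+\sum_kg_k\,u(\vec x_k)\otimes\vec v_k$$

has a zero with all $g_k>0$. Near it, choose a compact set $\mathcal B$ of positive parameters, within an affine subspace, that $F$ maps bijectively onto a ball about zero. By Brouwer's theorem, every continuous map sufficiently close to $F$ on $\mathcal B$ has a zero. It remains to realise such a map.

*Ideal beads.* Place beads of radius $r_k=g_k/(2\pi D)$ at $\vec x_k$ and at $D\vec v_k$, with $D$ large. Constrain each pair to a common potential. The perturbation $w$ then minimises $E(w)$, subject to $\phi+w$ being constant on each pair.

Let $w_0$ be the potential of sources $q_k=g_k\vec v_k\cdot\vec h$ and $-q_k$, spread uniformly over the surfaces of the near and far beads. On both beads of pair $k$,

$$\phi+w_0=D\,\vec v_k\cdot\vec h/2+O(1),$$

with bounded gradient. A correction supported in beads of twice the radius therefore enforces the constraint at energy $O(1/D)$.

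Both $w$ and $w_0$ are $E$-orthogonal to all functions that are constant on each pair. So $w-w_0$ is the correction of least energy, and $E(w-w_0)=O(1/D)$. Hence $\mathcal T(\phi+w)\to F(g)\vec h$ uniformly on $\mathcal B$. Fix a sufficiently large $D$.

*Real wires.* Join the centres of each pair by disjoint smooth curves in $U$ that avoid the other beads. Thicken them to radius $\epsilon$, and give beads and wires permeability $\epsilon^{-3}$. The perturbation now minimises

$$E(w)+(\epsilon^{-3}-1)\int_{\rm parts}|\nabla(\phi+w)|^2dV.$$

Let $\epsilon\to0$ along any convergent sequence of parameters $g$. Curves have zero capacity, so a logarithmic cut-off makes the ideal solution constant on the wires at vanishing cost. A deformation tending to the identity adjusts the bead radii. The minima are thus asymptotically no larger than the ideal one.

In particular, $\|\nabla(\phi+w)\|_{L^2(\rm parts)}=O(\epsilon^{3/2})$. Sliding a ball of radius $\epsilon$ along a wire changes the average of $\phi+w$ over it by at most $C\epsilon^{-1}$ times this norm. By Sobolev's inequality, the same bound compares that average with the average over a bead.

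Every weak limit therefore satisfies the ideal constraint, and by lower semicontinuity it is the ideal minimiser. The Taylor coefficients converge uniformly on $\mathcal B$, and they are continuous in $g$ by Eq. (1). For small $\epsilon$ they have a common zero. ∎

This theorem applies to the shield of Ref. [1] with its actual openings. It gives no bound on the size or permeability of the added parts.

## Summary & Outlook

An open shield with a mirror plane has a finite shielding factor, with a sharp ceiling set by its openings. Without mirror planes, the ceiling disappears. Two shells of a single room-temperature alloy, cross-connected by 24 ribs, can null every uniform field at the atoms while leaving eighteen one-inch ports clear.

These are theorems about the linear, static model, and we have neither built nor simulated the device. Several practical points remain open:

- The setting $\tau_*$ is bracketed but not computed, and we prove no manufacturing tolerance.
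- Hysteresis, remanence, eddy currents and thermal noise are outside the model. Small-signal permeabilities can also fall below the quoted values.
- The explicit design occupies 21 litres, compared with 12 litres in Ref. [2], and does not reproduce the large vertical access of Ref. [1].

Our estimates are conservative, so numerical design may allow larger ports and lower permeabilities.

## Supplementary Information

### A. Clearances

The following facts are read off from the definition of $\gamma$:

- $y=20$ and $x\ge39.4$ everywhere;
- $r\ge145$ where $z>0$, and $r\le125$ where $z<0$;
- $x<52$ implies $z<-86$.

*Shells.* The arcs and the step are at least 19 from both shells. Each post lies in the $35^\circ$ cone of its own plate. Its distance from the cone surface is $|z|\sin35^\circ-\sqrt{x^2+y^2}\cos35^\circ$, which is smallest at the inner end and exceeds 17 there.

*Beams.* Seven of the nine beam axes lie in the planes $x=0$ or $y=0$, at distance at least 20 from $\gamma$. For the axes $(1,\pm1,0)$, the distance is at least $32/\sqrt2$ where $x\ge52$, and at least 86 elsewhere. All these exceed $12.7+3$. The ports clear the beams because $100\sin7.3^\circ$ and $164\sin4.5^\circ$ exceed 12.7.

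*Other ribs.* Take $\vec p,\vec q\in\gamma$ and a rotation $R\in O$ other than the identity.

- If $R\vec e_y=\pm\vec e_x$ or $R\vec e_x=\pm\vec e_y$, one coordinate of $\vec p-R\vec q$ has modulus at least 19.4.
- If $R\vec e_y=-\vec e_y$ or $R\vec e_x=-\vec e_x$, one has modulus at least 40.
- Up to inverses, the remaining cases are $R\vec q=(q_x,-q_z,q_y)$ and $(-q_z,q_y,q_x)$. If $p_z\le0$ or $q_z\ge0$, one coordinate differs by at least 20. Otherwise $|\vec p|\ge145$ and $|\vec q|\le125$.

Distinct centre lines are therefore more than 19 apart.

*Opposite guides.* Centre lines of the $+z$ and $-z$ guides are at least 32 apart. Three of the four relevant rotations separate one coordinate by at least 40. The fourth is $R\vec q=(20,q_x,-q_z)$. If $p_x\ge52$ or $q_x\ge52$, the distance is at least 32. Otherwise the $z$-coordinates differ by more than 172.

### B. Proof of Eq. (6)

We build a function $f_+$ that equals 1 on the $+z$ guide and 0 on all other metal.

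*Plates.* Let $\xi(\theta)=1$ up to $33^\circ$, falling linearly to 0 at $35^\circ$. Then

$$\int\xi^2d\Omega\le1.06,\qquad\int|\nabla\xi|^2d\Omega\le101,\qquad\int\xi\cos\theta\,d\Omega\ge\pi\sin^234^\circ.$$

For each plate use $\xi(\theta)\eta(r)$ about its own axis, with $\eta=1$ across its shell.

- For the outer plate, $\eta=(b/r)^{10}$ for $r>b$, and $\eta$ falls linearly to zero between $r=164$ and $148$.
- For the inner plate, $\eta=(r/a)^{10}$ for $r<a$, and $\eta$ falls linearly to zero between $r=106$ and $122$.

Summed over both plates,

$$\int\eta'^2r^2dr=\frac{100b}{19}+\frac{100a}{21}+\frac{156^2+114^2+128/3}{16}<3707,$$

$$\int\eta^2dr=\frac b{19}+\frac a{21}+12+\frac{32}3<36.4.$$

Their Dirichlet integrals total at most $1.06\times3707+101\times36.4<7610$.

*Ribs.* Let $d$ be the distance to a centre line. Use $\ln(16/d)/\ln(16/3)$, clipped to $[0,1]$. The smooth pieces contribute as straight tubes do, by Pappus' theorem. The two ends and four right-angled corners add at most two full spheres. Each rib thus has Dirichlet integral at most

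$$\frac{2\pi\times377}{\ln(16/3)}+\frac{8\pi\times13}{\ln^2(16/3)}<1535.$$

Let $f_+$ be the maximum of these six functions. By Supplement A it vanishes on all other metal. Its gradient is therefore confined to air, and $E(f_+)\le7610+4\times1535=13750$.

Let $f_-$ be its image under a half-turn about the $x$-axis. The two functions do not overlap:

- Their rib functions are disjoint by the 32 mm clearance.
- Their plate functions occupy different cones or different radii.
- A rib function of $f_+$ reaches $r<122$ only where $z\le16$, and $r>148$ only where $z\ge-16$. Since it vanishes for $r<87$, it misses the plate functions of $f_-$. The converse follows by symmetry.

Testing with $f_+-f_-$ gives

$$\|P_b-P_a\|^2\ge\frac{(4\pi\sin^234^\circ)^2}{2\times13750}>5.6\times10^{-4}.\qquad∎$$

### C. Proof of Eq. (7)

We bound $|(P_a+P_b)(f)|$ by a sum $\sum c_iX_i$, where the $X_i^2$ are disjoint parts of $\int|\nabla f|^2dV$. Cauchy–Schwarz then gives

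$$\|P_a+P_b\|^2\le\sum_{\rm air}c_i^2+\mu_r^{-1}\sum_{\rm metal}c_i^2.\tag{S.1}$$

We write $\|\cdot\|_M$ for the unweighted $L^2$ norm on $M$.

*Radial averaging.* For a shell with inner radius $r_-$, let $\bar f(\vec n)$ be the average of $f(r\vec n)$ over its thickness. For any $r$ in the shell, Cauchy–Schwarz gives

$$|f(r\vec n)-\bar f(\vec n)|^2\le\frac t{3r_-^2}\int|\partial_rf|^2r^2dr.\tag{S.2}$$

Over any set of directions, $\int|\nabla\bar f|^2d\Omega$ is at most $1/t$ times the tangential Dirichlet integral of $f$ in the corresponding part of the shell.

*Extension.* For each plate or frame $M$, extend $\bar f|_M$ harmonically into the complementary discs, obtaining a function $g$ on the unit sphere.

An annulus $\theta_1<\theta<\theta_2$ is conformal to a cylinder of length $\lambda=\ln[\tan(\theta_2/2)/\tan(\theta_1/2)]$. A boundary Fourier mode of order $k\ge1$ has energy proportional to $k$ in the adjoining disc, and at least $k\tanh k\lambda$ in the annulus. Filling a disc therefore costs at most $\coth\lambda$ times the energy in an adjacent metal annulus.

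For a plate, the annulus $7.3^\circ$–$33^\circ$ gives $\coth\lambda<1.1$ for both discs. For a frame, the six disjoint annuli $35^\circ$–$37.7^\circ$ give $\coth\lambda<12.7$. The twelve disjoint port annuli $7.3^\circ$–$10^\circ$ give $\coth\lambda<3.3$. The smaller outer ports only improve these values. Hence

$$\|\nabla g\|_{S^2}^2\le\frac\Lambda t\|\nabla f\|_M^2,\qquad\Lambda_{\rm plate}=3.2,\quad\Lambda_{\rm frame}=17.\tag{S.3}$$

*Decomposition.* Assign to each plate the set of directions $T=\{\theta<35^\circ\}$, and to the frame all remaining directions. Let $m$ be the mean of $g$ over the sphere. Put $Q_T=\int_Tn_z\,d\Omega$ and $I_T=\int_Tn_z^2\,d\Omega$. The contribution of $T$ to $P_a$ or $P_b$ is

$$\int_Tn_z(f-\bar f)+\int_Tn_z(\bar f-g)+\int_Tn_z(g-m)+Q_Tm.\tag{S.4}$$

The first term is controlled by Eq. (S.2). The third is at most $\sqrt{I_T/2}\,\|\nabla g\|$, by Poincaré's inequality on the sphere.

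In the second term, $k=\bar f-g$ vanishes on $M$. On each opening, comparison with a flat disc or an interval gives $\int k^2\le p\int|\nabla k|^2$, with these constants:

- For a port of half-angle $\alpha$, $p=\alpha^3/(j^2\sin\alpha)$. This is below $0.00282$ for inner ports and $0.00107$ for outer ports.
- For a slit of angular width $\omega=\pi/90$, $p=(2\omega/\pi)^2\sin35^\circ/\sin33^\circ<0.00053$.

We use $\|\nabla k\|\le\|\nabla\bar f\|+\|\nabla g\|$ and charge the last norm to the metal.

*Air terms.* The ports subtend at most 0.917 sr on the inner shell and 0.349 sr on the outer. The slits subtend at most 0.736 sr on each. By cubic symmetry, $n_z^2$ averages to $1/3$ over each family of openings. A family of solid angle $\Omega$ thus contributes $t\Omega/(9r_-^2)$ radially and $p\Omega/(3t)$ tangentially to Eq. (S.1).

| Shell | Radial | Tangential |
|---|---|---|
| Inner | $1.11\times10^{-4}$ | $1.66\times10^{-4}$ |
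| Outer | $0.27\times10^{-4}$ | $0.43\times10^{-4}$ |

The sum is below $3.5\times10^{-4}$.

*Shell terms.* Since $t/(3r_-^2)\le2\times10^{-4}$, the first three terms of Eq. (S.4) give $\|\nabla f\|_M$ a coefficient of at most

$$\sqrt{2\times10^{-4}I_T}+\left(\sqrt{0.00282}+\sqrt{1/2}\right)\sqrt{I_T\Lambda/t}\le0.78\sqrt{I_T\Lambda/t}.$$

| Pieces | Bound on $I_T$ | Bound on coefficient |
|---|---|---|
| 2 frames | 1.917 | $c^2<3.31$ |
| 8 plates on the $x$- and $y$-axes | 0.097 | $c^2<0.032$ |
| 4 plates on the $z$-axis | 0.944 | $c<0.554$ |

*Guide terms.* Only the four plates on the $z$-axis have $Q_T\ne0$, with $|Q_T|=\pi\sin^235^\circ<1.034$. The two plates of a guide have opposite $Q_T$. It remains to bound $|m_{\rm outer}-m_{\rm inner}|$ for each of the two $z$-guides.

The four ribs of a guide end in balls of radius 3 and volume $V=36\pi$ inside each plate. Let $A$ be the average of $f$ over the four balls in one plate $M$. By Eq. (S.2), replacing $f$ with $\bar f$ changes $A$ by at most

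$$\sqrt{1.06^2\,t^2/(12V)}\;\|\nabla f\|_M<0.18\,\|\nabla f\|_M.$$

The resulting average is $\int g\nu\,d\Omega$, for a probability density with $4\pi\nu\le\pi tb^2/V<4817$.

The Green function of the sphere is $\Gamma=-(1+\ln\sigma)/(4\pi)$, where $\sigma=\sin^2(\theta/2)$ is the enclosed area fraction. The integral $\int\Gamma\nu$ is largest when $\nu$ fills a cap about the pole at its maximum density. Hence $\iint\Gamma\nu\nu\le\ln(4817)/(4\pi)<0.675$, and

$$\Big|\int g\nu\,d\Omega-m\Big|\le\sqrt{0.675}\,\|\nabla g\|\le0.60\,\|\nabla f\|_M.$$

Together, $|A-m|\le0.78\,\|\nabla f\|_M$.

Now slide the four balls along their centre lines $\gamma_i$, parametrised by arc length $\ell$. This gives

$$A_{\rm inner}-A_{\rm outer}=\int\vec J\cdot\nabla f\,dV,\qquad\vec J(\vec x)=\frac1{4V}\sum_{i=1}^4\int_{|\vec x-\gamma_i(\ell)|<3}\gamma_i'(\ell)\,d\ell.$$

A ball of radius 3 meets at most one centre line, in a length below 9. The worst case is a right-angled corner, which gives $6\sqrt2$ up to a small curvature correction. Hence $|\vec J|\le9/(4V)<0.0199$.

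Moreover, $\int|\vec J|\le377$ in total. Inside one plate the integral is at most 6.2, which bounds the length of $\gamma$ within 3 of that shell. So $\|\vec J\|^2<7.51$ on the ribs between the shells, and $\|\vec J\|<0.36$ in each plate.

Each $z$-plate therefore has total coefficient $0.554+1.034\,(0.78+0.36)$, whose square is below 3.01. The ribs of each $z$-guide have $c^2<1.034^2\times7.51<8.04$. Altogether,

$$\sum_{\rm metal}c_i^2<2\times3.31+8\times0.032+4\times3.01+2\times8.04<36.\qquad∎$$

### D. Proof of Eq. (3)

Take $|\vec h|=1$ and choose the polar axis along $\vec h$. Outside the shield, let the dipole component of $w$ along this axis be $c\,b^3\cos\theta/r^2$. Equation (4) gives $E(w)=4\pi b^3c$, while the exterior alone holds at least $8\pi b^3c^2/3$. Therefore

$$\int_{r<a}|\nabla\phi|^2dV\le\frac{4\pi b^3}3(3c-2c^2)\le\frac98\cdot\frac{4\pi b^3}3.$$

At $\tau_*$, each Cartesian component of $\nabla\phi$ is harmonic in the cavity and contains only solid harmonics of degree $l\ge2$. The addition theorem and Cauchy–Schwarz yield

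$$|\nabla\phi(\vec x)|^2\le\frac98\Big(\frac ba\Big)^3\sum_{l\ge2}\frac{(2l+1)(2l+3)}3\Big(\frac{|\vec x|}a\Big)^{2l}.$$

For $b/a=1.7$ and $|\vec x|/a\le0.01$, the right side is at most $8.1^2(|\vec x|/a)^4$. ∎
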